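# Power Indices of Even-Parity Gravitational Waves at the Cauchy Horizon of Generic Dust Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth inhomogeneous dust balls generically form a central naked singularity. We determine analytically, in full linearized general relativity, how their even-parity perturbations behave at the Cauchy horizon. The result holds for each multipole $l\ge2$ and for bound, marginally bound and unbound collapse. For all smooth data outside a hyperplane, the singular part of the Weyl scalar $\Psi_4$ is proportional to $(-u)^{-\nu_l}$, where $u$ is the retarded time measured from the horizon. The index depends only on $l$ and is fixed by a continued fraction. We prove that $0.866<\nu_2<0.868$, $0.211<\nu_3<0.212$, and $\nu_l<0$ for $l\ge4$. Thus exactly two multipoles carry divergent curvature. The energy flux of every multipole stays finite.

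## I. INTRODUCTION

The cosmic censorship hypothesis [1] asserts that realistic collapse hides its singularities. The simplest challenge to it is the Lemaître-Tolman-Bondi (LTB) spacetime. Eardley and Smarr, Christodoulou, and Newman showed that its central singularity is naked for generic smooth spherical data [2]. Nakamura, Shibata and Nakao argued that a forming naked singularity might radiate strongly [3]. One therefore wants to know what small aspherical disturbances do to the Cauchy horizon.

The odd-parity problem is well understood. Iguchi, Nakao and Harada found numerically that no divergence leaves the center [4], and Ortiz and Sarbach proved this by energy estimates [5].

The even-parity problem is harder because the matter and metric perturbations are coupled. Iguchi, Harada and Nakao [6] (IHN) integrated the quadrupole equations numerically on a marginally bound background. They found that $\Psi_4$ diverges with an index near $0.88$ while the flux remains finite, and they conjectured similar behavior for non-marginal collapse. The same authors recovered the divergence from a partly numerical Newtonian analysis and the quadrupole formula [7]. Duffy and Nolan proved an even-parity divergence for the self-similar LTB solution [8], whose initial density is not smooth at the center. Recent work on perfect fluids treats perturbations of low regularity [9]. We know of no proof for generic smooth dust collapse, and of no result for $l>2$ in that setting.

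In this paper we prove the divergence found by IHN, determine its index, and establish their conjecture. We also treat every higher multipole and find a second divergence, in the octupole.

Section II gives the basic equations. Section III explains the method and proves the results, which are discussed in Sec. IV and summarized in Sec. V. Three lemmas are proved in the appendices. We set $c=G=1$.

## II. BASIC EQUATIONS

The background is

$$ds^2=-dt^2+A^2dr^2+R^2d\Omega^2,\qquad A=\frac{R'}{\sqrt{1+f}},\qquad \dot R^2=\frac FR+f. \tag{2.1}$$

Let $t_s(r)$ be the time at which the shell $r$ reaches $R=0$. We assume that the density is positive, that $F/r^3$, $f/r^2$ and $t_s$ are smooth functions of $r^2$, and that $t_s''(0)>0$. The last condition is the generic one for a naked singularity. The sign of $f$ is arbitrary. We shift $t$ and rescale $r$ so that $t_s=r^2+O(r^4)$.

Define

$$\partial=A^{-1}\partial_r,\quad D_\pm=\partial_t\pm\partial,\quad \vartheta=\frac R{R'}\partial_r,\quad H=\frac{\dot R}R,\quad \sigma=\vartheta H,\quad H_\parallel=\frac{\dot A}A=H+\sigma,$$

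and put $s=t_s-t$, $y=r^2/s$ and $V=R/s$. The symbol $\mathcal B$ stands for any smooth function of $(y,s^{1/3})$ on $0\le y\le2$ and small $s\ge0$. Note that $s\partial_t\mathcal B=\mathcal B$ and $r\partial_r\mathcal B=y\mathcal B$.

Integration of Eq. (2.1) shows that $R/(rs^{2/3})$ is a smooth positive function of $(r^2,s^{2/3})$. With a suitable unit of length we therefore have

$$\begin{aligned}
R&=rs^{2/3}(1+s^{2/3}\mathcal B), & rR'/R&=1+\tfrac43y+ys^{2/3}\mathcal B, & V^2&=ys^{1/3}\mathcal B,\\
sH&=-\tfrac23+s^{2/3}\mathcal B, & s\sigma&=\frac{4y}{3+4y}+ys^{2/3}\mathcal B, & f/R^2&=s^{-4/3}\mathcal B .
\end{aligned}\tag{2.2}$$

Outgoing rays obey $dt/dr=A$, so the Cauchy horizon lies at $t=O(r^{7/3})$. We label the rays by a linear function $u$ of their arrival time at a fixed radius $r_1$, with $u=0$ on the horizon. Along a ray, $\dot u\propto\exp\int_r^{r_1}\dot A\,dr$. Since $|\dot A|\lesssim r^{-2/3}$, the function $\dot u$ has a positive limit at the singularity (compare [5]), which we normalize to 1. Then

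$$D_+\dot u=-H_\parallel\dot u,\qquad du=(1+o(1))\,dt-(1+o(1))\,dR\quad\text{near the singularity.} \tag{2.3}$$

Next we turn to the perturbations. Let $k_{ab}$ and $k$ be the Gerlach-Sengupta invariants [10] of a multipole $l\ge2$. Put $q=k-k_{00}$, $w=k_{01}/A$ and $L=l(l+1)$. The linearized Einstein-dust equations reduce to

$$-\ddot q+\partial^2q-3H_\parallel\dot q-2W\partial q-\frac{L-2}{R^2}q=-2R\,\partial\Big(\frac{\sigma w}R\Big)-4\sigma\dot k+2Z(k-q), \tag{2.4}$$

$$\ddot k+4H\dot k=H\dot q-W\partial q-\frac{L-2}{2R^2}q-2W\sigma w-\frac{2f}{R^2}(k-q), \tag{2.5}$$

$$\dot w+2H_\parallel w=-\partial q, \tag{2.6}$$

where $W=\sqrt{1+f}/R$ and $Z=-\vartheta(f/R^2)$. This is the system of Gundlach and Martín-García [11], in the form of Eqs. (40)–(42) of Ref. [12] with $(\chi,\varphi,\varsigma)=(-q,k,-w)$. Its data are free, because the remaining Einstein equations give the matter perturbations. For $l=2$ and $f=0$ it is the system solved by IHN.

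A solution is *regular* if $q/r^{l+2}$, $k/r^l$ and $w/r^{l+1}$ are smooth in $(t,r^2)$. These quotients obey a symmetric hyperbolic system for radial functions on $\mathbb R^{2l+3}$, so regular data evolve regularly in $u<0$, in both time directions.

Up to a fixed angular factor, the outgoing Weyl scalar is [6,13]

$$\Psi_4\propto (q+w-k)/R^2 . \tag{2.7}$$

The power radiated in the wave zone is proportional to $k^2$ [6].

Near the singularity we use the variables

$$\psi=q/R^2,\qquad M=(M_1,M_2,M_3)=(\dot k,\ w/R,\ k/s).$$

Let $\mathcal D$ stand for any polynomial in $\vartheta$ with coefficients $\mathcal B$. By Eq. (2.2), Eq. (2.4) becomes a flat wave equation,

$$\begin{aligned}
&\big[-R^2(\partial_t|_R)^2+\vartheta^2+\vartheta-L\big]\psi=S,\\
&S=-4\sigma M_1-2\vartheta(\sigma M_2)+ys^{-1/3}\mathcal DM+V^2\mathcal D(\psi,s\dot\psi).
\end{aligned}\tag{2.8}$$

Equations (2.5) and (2.6) become the transport equations

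$$\dot M_1+4HM_1=U_1+\cdots,\qquad \dot M_2+3HM_2=U_2+\cdots,\qquad s\dot M_3=M_1+M_3 . \tag{2.9}$$

Here the omitted terms have the form $s^{-1/3}\mathcal BM+V^2\mathcal D(\psi,s\dot\psi)$, and

$$U_1=-(\vartheta+1+L/2)\psi-2\sigma M_2,\qquad U_2=-(\vartheta+2)\psi-2\sigma M_2 .$$

## III. ANALYTIC METHOD AND RESULTS

### A. Method

We first bound all derivatives by a crude power, and then improve the power using a scale-invariant limiting system. This strategy is standard in the analysis of singular operators [14]. We then extract the outgoing wave and follow it along the horizon.

Fix $0<\theta<1$. Let $h$ be a smooth convex function which vanishes on $[0,1]$ and whose slope is eventually a constant in $(\theta,1)$. Define $\tau>0$ by $t=-\tau+\tau h(R/\tau)$, and put

$$\mathcal I=\{t\le\theta R,\ \tau\le2\epsilon\},\qquad \xi=r/\sqrt\tau .$$

For small $\epsilon$, the level sets of $\tau$ and the boundary $t=\theta R$ are spacelike. We have $\tau=-t$ for $R\le-t$, and throughout $\mathcal I$

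$$\tau\asymp|t|+R\asymp R-t,\qquad s\asymp\tau+r^2\lesssim\tau^{6/7}. \tag{3.1}$$

We write $g=\mathcal O(\mathsf w)$ if $|(\tau\partial_t)^i(r\partial_r)^jg|\le c_{ij}\mathsf w$ for all $i,j$. The Landau-Kolmogorov inequality on unit boxes in $(\ln\tau,\ln r)$ gives the interpolation rule

$$g=\mathcal O(\mathsf w)\ \text{ and }\ |g|\lesssim\phi\,\mathsf w\quad\Longrightarrow\quad g=\mathcal O(\phi^{1/2}\mathsf w). \tag{3.2}$$

After multiplication by a cutoff, the solution vanishes for $\tau\ge2\epsilon$. It then satisfies the equations with regular forcing terms supported in $\epsilon\le\tau\le2\epsilon$. These terms obey every bound used below, and we do not display them.

**Lemma 1** (Appendix A). *There is a number $\mu$ such that every regular solution satisfies, in $\mathcal I$,*

$$\tau\psi,\ M=\mathcal O(r^l\tau^{-5/3-\mu}). \tag{3.3}$$

The *limiting system* is obtained by dropping the second time derivative in Eq. (2.8) and the $\mathcal B$ and $\mathcal D$ terms in Eqs. (2.8) and (2.9). Its background is $s=r^2-t$, $R=rs^{2/3}$ on $t<0$, with $\tau=-t$. This is Penston's pressureless similarity flow [15]. The observation that the region of bounded $\xi$ is Newtonian is due to Ref. [7].

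In the limiting system $M_3$ decouples, and Eq. (2.8) is equivalent to

$$\vartheta U_1=\tfrac L2U_2+\sigma(4M_1+LM_2),\qquad \vartheta U_2=2U_1-U_2+\sigma(4M_1+2M_2). \tag{3.4}$$

With $U_+=2U_1+lU_2$ and $U_-=2U_1-(l+1)U_2$, and likewise $M_\pm$, this reads

$$(\vartheta-l)U_+=2(l+2)\sigma M_+,\qquad(\vartheta+l+1)U_-=-2(l-1)\sigma M_- . \tag{3.5}$$

We solve Eq. (3.5) with $U_+/R^l\to0$ at infinity and $U_-$ regular at the center. Write

$$(M_1,M_2)=r^l\tau^{-5/3}\hat M(\eta,\xi),\qquad U=r^l\tau^{-8/3}\hat U(\eta,\xi),\qquad \eta=-\ln\tau .$$

The system becomes autonomous, $\partial_\eta\hat M=\mathcal L\hat M$. We consider it on the space $\mathcal X$ of $C^1$ functions of $\xi\ge0$ whose derivative tends to zero at infinity, with norm $|g(0)|+\sup|g'|$.

**Lemma 2** (Appendix B). *There are a number $\mu_l\in(2/3,4/5)$, an eigenfunction $\hat M_*$ and a bounded functional $\ell$ on $\mathcal X$, with $\ell(\hat M_*)=1$, such that*

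$$e^{\eta\mathcal L}g=e^{\mu_l\eta}\ell(g)\hat M_*+O(e^{3\eta/5}\|g\|). \tag{3.6}$$

*The number $\mu_l$ is the only root of Eq. (B5) with $\mathrm{Re}\,\mu>1/2$. It satisfies $0.700<\mu_2<0.701$ and $0.711<\mu_3<0.712$.*

We introduce the constants

$$\lambda=\mu_l+\tfrac83,\qquad b_*=\tfrac{10l+7}6,\qquad\gamma=b_*-\lambda,\qquad \nu_l=l-\gamma=\mu_l+\tfrac32-\tfrac{2l}3 , \tag{3.7}$$

and the weights $\mathsf w_i(b)=r^l(s^{-\lambda-i}+s^{-b}\tau^{b-\lambda-i})$. None of $\lambda,\gamma,\nu_l$ is an integer. Let $M_*,\psi_*,S_*$ be the fields of the limiting mode $e^{\mu_l\eta}\hat M_*$. Appendix B also shows that the mode can be normalized so that, for large $i$,

$$\partial_t^i\psi_*\sim R^{-l-1}\partial_t^i(-t)^\gamma\quad(R\to\infty),\qquad \partial_t^iS_*=\mathcal O\big(y\,\mathsf w_i(b_*+1)\big). \tag{3.8}$$

**Lemma 3** (Appendix C). *Let $\mathsf w=r^l\tau^{-a}(\tau/s)^b$, with $0\le b<b_*$ and $a>b$. If $S=\mathcal O(y\mathsf w)$, then the retarded solution of the flat equation (2.8) is $\mathcal O(\mathsf w)$ in $\mathcal I$.*

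### B. Results

We call a point of the Cauchy horizon with $r>0$ *regular* if the background is smooth on the closure of its past, down to the initial slice, except at the central singularity.

**Theorem.** *For every background of Sec. II and every $l\ge2$, there is a nonzero linear functional $C$ on regular initial data with the following property. As a regular point of the Cauchy horizon is approached at fixed $r$,*

$$\begin{aligned}
q&=q_0+(C+o(1))\,\dot u^2R\,(-u)^{-\nu_l},\\
w&=w_0+(C+o(1))\,\dot u^2R\,(-u)^{-\nu_l},\\
k&=k_0+O\big((-u)^{1-\nu_l}\big),
\end{aligned}\tag{3.9}$$

*where $q_0,w_0,k_0$ are smooth in $t$ across the horizon. The indices satisfy*

$$0.866<\nu_2<0.868,\qquad0.211<\nu_3<0.212,\qquad\nu_l<0\quad(l\ge4).$$

*Hence $\Psi_4$ diverges if and only if $l\in\{2,3\}$ and $C\ne0$. The variable $k$ has a finite limit in every case.*

*Proof.* There are five steps.

**1. The central region.** Suppose that Eq. (3.3) holds for some $\mu\ge\mu_l$, and put $\delta=1/20$.

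We first need one more order at the center. For $\xi\le1$, integrating Eq. (2.8) from $R=0$ gives $(r\partial_r-l)\psi=\mathcal O(yr^l\tau^{-8/3-\mu})$. Up to terms integrable in $t$, the matrix multiplying $M$ in Eq. (2.9) is $s^{-1}$ times a constant matrix with eigenvalues $8/3,2,1$. Its propagator from $s'$ to $s$ is thus $O((s'/s)^{8/3})$. Applying $r\partial_r-l$ to Eq. (2.9) and using $\mu>0$, we get

$$(r\partial_r-l)M=\mathcal O(yr^l\tau^{-5/3-\mu}). \tag{3.10}$$

Now cut off $M$ and $U$ smoothly between $\xi=\tau^{-\delta}$ and $2\tau^{-\delta}$. On the support we have $\tau=-t$, $R^2/\tau^2\lesssim y\tau^{2\delta}$ and $s^{2/3}\lesssim\tau^{3/5}$. The cut-off fields therefore solve the limiting system with small errors.

In the hatted variables, the errors in Eq. (3.5) are $O(\tau^{\delta-\mu}\xi)$. For the omitted terms this holds because they contain the factor $y\lesssim\xi$. For the derivatives of the cutoff it holds because they are supported where $\tau^\delta\xi\ge1$. Integrating Eq. (3.5), with $R^l/r^l\propto(1+\xi^2)^{2l/3}$, shows that these errors change $\hat U$ by $O(\tau^{\delta-\mu})$ in $\mathcal X$. By Eq. (3.10), the errors in Eq. (2.9) have the same size. Hence

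$$\partial_\eta\hat M=\mathcal L\hat M+e,\qquad\|e\|\lesssim\tau^{\delta-\mu}. \tag{3.11}$$

We have $\mu-\delta>3/5$. If $\mu-\delta\ne\mu_l$, Duhamel's formula and Eqs. (3.6) and (3.2) give a constant $C_0$ such that

$$(M_1,M_2)=C_0M_*+\mathcal O\big(r^l\tau^{-5/3-\mu+\delta/2}(1+\xi)\big)\qquad(\xi\le\tau^{-\delta}). \tag{3.12}$$

When $\mu-\delta>\mu_l$ we take $C_0=0$.

Put $\mu'=\max(\mu-\delta/2,\mu_l)$ and insert Eq. (3.12) in $S$. The first two terms of $S$ contain $\sigma\asymp y\tau^{-1}(1+\xi)^{-2}$. This factor absorbs $1+\xi$, and it gains $\tau^{2\delta}$ over Eq. (3.3) where $\xi\ge\tau^{-\delta}$. The last two terms gain $\tau^{2/3}$ and $s^{4/3}/\tau\lesssim\tau^{1/7}$. Thus $S=\mathcal O(yr^l\tau^{-8/3-\mu'})$ in all of $\mathcal I$.

Lemma 3 now gives Eq. (3.3) for $\psi$ with $\mu'$ in place of $\mu$. For $M$ in $\xi\le1$, the same follows from Eq. (3.12) and $\dot k=M_1$. For $\xi\ge1$ we integrate Eq. (2.9) from $\xi=1$, using $\int dt/s=O(1)$.

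We start from Lemma 1, increasing $\mu$ so that $\mu-\mu_l\notin(\delta/2)\mathbb Z$. Finitely many repetitions give Eqs. (3.3) and (3.12) with $\mu=\mu_l$. The constant $C_0$ is then linear in the data and independent of $\theta$.

**2. Time derivatives away from the center.** We claim that

$$\partial_t^i\psi=\mathcal O(\mathsf w_i(b)),\qquad\partial_t^iM=\mathcal O(\mathsf w_{i-1}(b)),\qquad\partial_t^iS=\mathcal O(y\,\mathsf w_i(b+1)) \tag{3.13}$$

for all $i\ge0$ and all $0\le b<b_*$ with $b-\lambda\notin\mathbb Z$. Time derivatives at fixed $r$ and at fixed $R$ differ by $H\vartheta$. They are interchangeable here because $s^{-1}\mathsf w_{i-1}(b)=\mathsf w_i(b+1)$. For $\xi\le1$ the claim is already known.

The first bound implies the other two. Indeed, $\int_{-r^2}^t\mathsf w_i(b)\,dt\lesssim\mathsf w_{i-1}(b)$, so Eq. (2.9) gives the second. The third then follows from Eq. (2.8), because Eq. (3.1) gives

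$$sV^2\,\mathsf w_{i+1}(b)\lesssim y\,(\tau^2/s)\,\mathsf w_{i+1}(b)\lesssim y\,\mathsf w_i(b+1).$$

Conversely, let $b'\le b+1$ be another admissible value. For large $i$ the second term of $\mathsf w_i$ dominates, so the third bound and Lemma 3 give $\partial_t^i\psi=\mathcal O(\mathsf w_i(b'))$. Smaller $i$ are recovered by integrating from $t=-r^2$. Step 1 is the case $b=0$, so the claim follows by iteration.

**3. The outgoing wave.** Let $R\asymp\tau$ and let $i$ be large. We apply the retarded formula (C1) to $\partial_t^iS$ and split the integral at $R_1=\Lambda\tau^{7/6}$. By Eq. (C3) and Eq. (3.13) with $b+1=b_*+\frac12$, the outer part is $O(\Lambda^{-3/7}\tau^{-\nu_l-1-i})$.

In the inner part $\xi$ is bounded and $R_1/R\to0$. By Eq. (3.12) we may replace $S$ there by $C_0S_*$, and we may put $T=R$ in Eq. (C2). What remains, as $\Lambda\to\infty$, is the moment

$$\int_0^\infty R^l\,\partial_t^iS_*\,dR=-(2l+1)\,\partial_t^i(-t)^\gamma .$$

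This value follows from $(\vartheta^2+\vartheta-L)\psi_*=S_*$ and Eq. (3.8). Letting first $\tau\to0$ and then $\Lambda\to\infty$, we find

$$\partial_t^i\psi=\frac{C_0}{(2l-1)!!}\,\partial_t^i\,R^l\Big(-\frac1R\partial_R\Big)^l\frac{(R-t)^\gamma}R+o(\tau^{-\nu_l-1-i}). \tag{3.14}$$

The same estimates give $\partial_t^i\psi=\mathcal O(\tau^{-\nu_l-1-i})$, so by Eq. (3.2) this expansion may be differentiated. For $R\gg R-t$ its main term is $\partial_t^i[C(R-t)^{-\nu_l}/R]$, where

$$C=\frac{(-1)^l\gamma(\gamma-1)\cdots(\gamma-l+1)}{(2l-1)!!}\,C_0 .$$

The coefficient of $C_0$ is nonzero.

**4. Propagation along the horizon.** We use the vectors $\mathbf Y_n$ of Appendix A, whose first two components are $X_n$ and $P_n$. Fix a large $n$ and put $\kappa=n+1+\nu_l$ and $J=X_n-P_n$. Let $\mathbf Q$ consist of $X_n+P_n$, the other components of $\mathbf Y_n$, and all $s^{i-n}\mathbf Y_i$ with $i<n$. The differentiated system (A1) and Eq. (2.3) give

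$$|D_+(\dot u^{-n-3}J)|\le c\,|\mathbf Q|/R,\qquad|D\mathbf Q|\le c\,(|J|+|\mathbf Q|)/R . \tag{3.15}$$

Here $D$ is $D_-$ for the first component of $\mathbf Q$ and $\partial_t$ for the others. Away from the singularity these bounds only express the boundedness of the coefficients, and $s$ may be extended there as any smooth positive function.

Put $K=1/(1-\theta)$, and let $\Gamma_K$ be the curve $t=\theta R$. On it $|u|\sim R/K$. Equations (3.13) and (3.14) show that $J$ and $\mathbf Q$ are $O(|u|^{-\kappa})$ on $\Gamma_K$.

Consider the part of the past of the given point that lies beyond $\Gamma_K$ and has $-u_1\le u\le-u_2<0$. For small $u_1$ we have $|u|\le2R/K$ there. Let $N_1$ and $N_2$ be the suprema of $|u|^\kappa|J|$ and $R|u|^{\kappa-1}|\mathbf Q|$ in this region.

Along outgoing rays, $|u|\int A\,dr/R^2\lesssim1/K$. Along the curves of $D$ we have $Du\asymp1$, and $R$ does not decrease toward the past by more than a fixed factor. Integrating Eq. (3.15) gives

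$$N_1\le c_K+cN_2/K,\qquad N_2\le c_K+c\,(N_1+N_2/K),$$

with $c$ independent of $K$. One large value of $K$ therefore bounds $N_1$ and $N_2$ uniformly in $u_2$.

For any larger $K$, the quantity $|u|^\kappa\dot u^{-n-3}J$ now changes by only $O(1/K)$ between $\Gamma_K$ and the given radius. Its value on $\Gamma_K$ is given by Eq. (3.14). Letting $u\to0$ and then $K\to\infty$, we obtain

$$\partial_t^{n+1}(q/R)=\tfrac12J+O(|u|^{1-\kappa})=(C+o(1))\,\dot u^{n+3}\,\partial_u^{n+1}(-u)^{-\nu_l}.$$

Equation (2.6) reads $\partial_t(w-q)=-2H_\parallel w-D_+q$. So $\partial_t^{n+1}(w-q)$, like $\partial_t^{n+1}k$, is $O(|\mathbf Q|)=O(|u|^{1-\kappa})$. Integrating $n+1$ times in $t$ proves Eq. (3.9).

**5. The functional is not zero.** Choose a smooth, even, compactly supported $g(\xi)$ with $\ell(g)\ne0$. Such functions are dense in the subspace $g'(0)=0$ of $\mathcal X$, which contains $\hat M_*$. Let $\chi\ge0$ be a bump function on $(1,2)$. Add the forcing $r^l\tau^{-8/3}\chi(\tau/\epsilon)g(\xi)$ to the first two of Eqs. (2.9), and take the solution that vanishes in the past.

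The forcing is $\mathcal O(r^l\tau^{-8/3})$ uniformly in $\epsilon$. Lemma 1 and Step 1 therefore give

$$\tau\psi,\ M=\mathcal O\big(\epsilon^{-a}r^l\tau^{-5/3}(\epsilon/\tau)^{\mu_l}\big)$$

with $a=\mu_l$ and with constants independent of $\epsilon$. Given this bound, Duhamel's formula yields $\|\hat M\|\lesssim(1+\epsilon^{\delta-a})(\epsilon/\tau)^{\mu_l}$. Another pass through Step 1 then replaces $a$ by $\max(a/2,a-\delta/2)$. After finitely many passes $a<\delta$. Applying $\ell$ to the forced Eq. (3.11) gives

$$C_0=\epsilon^{\mu_l}\Big[\ell(g)\int\chi(x)x^{\mu_l-1}dx+O(\epsilon^{\delta-a})\Big],$$

which is nonzero for small $\epsilon$.

For $t>-\epsilon$ this solution obeys the unforced equations. Evolving it backward with those equations gives regular initial data with $C\ne0$. The bounds on $\nu_l$ follow from Lemma 2 and Eq. (3.7). ∎

## IV. DISCUSSIONS

Table I compares the quadrupole indices with those measured by IHN. The first row is given by the theorem. The others are the scaling indices of the limiting mode. All seven follow from the single number $\mu_2$.

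**Table I.** Quadrupole power indices.

| Quantity | Formula | Value | IHN |
|---|---|---|---|
| $q,k_{01},\Psi_4$ in $-u$ | $-\mu_2-1/6$ | $-0.87$ | $-0.88$ |
| $q/r^4$ in $-t$, at the center | $-\mu_2-4/3$ | $-2.03$ | $-2.1$ |
| $k/r^2$ in $-t$, at the center | $-\mu_2-2/3$ | $-1.37$ | $-1.4$ |
| $k_{01}/r^3$ in $-t$, at the center | $-\mu_2-1/3$ | $-1.03$ | $-1.0$ |
| $q$ in $r$, at $t=0$ | $4/3-2\mu_2$ | $-0.07$ | $-0.09$ |
| $k$ in $r$, at $t=0$ | $2/3-2\mu_2$ | $-0.73$ | $-0.74$ |
| $k_{01}$ in $r$, at $t=0$ | $7/3-2\mu_2$ | $0.93$ | $0.92$ |

The divergence is not a blueshift effect, since $\dot u$ is bounded. It is emitted by a growing deformation of the core, whose radius shrinks as $(-t)^{7/6}$. This mode is an inhomogeneous counterpart of the Lin-Mestel-Shu instability [16] and of the bar modes found numerically in collapsing gas spheres [17]. The specific energy $f$ and the higher Taylor coefficients of the density do not enter the limiting system, which is why the indices are universal.

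Since $\nu_l<1$, the divergence of $\Psi_4$ is integrable in the proper time of a comoving observer. For the quadrupole it is not square integrable.

The theorem is linear. It treats each multipole separately, with no claim of uniformity in $l$, and it concerns points at finite radius. It does not decide whether back-reaction hides the singularity.

## V. SUMMARY

We have obtained the leading singular behavior of every even-parity multipole $l\ge2$ at the Cauchy horizon of generic smooth LTB collapse. For data outside a hyperplane, $\Psi_4$ diverges with an index between $0.866$ and $0.868$ for $l=2$, and between $0.211$ and $0.212$ for $l=3$. It is finite for $l\ge4$. The Cauchy horizon is therefore linearly unstable whatever the binding energy of the dust, although the flux of each multipole stays finite.

## APPENDIX A: ENERGY ESTIMATE

We prove Lemma 1. Put $\mathbf Y=(X,P,\Pi,M/s)$, where

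$$X=\partial_t(R\psi),\qquad P=\partial(R\psi)+2\sigma M_2,\qquad\sqrt L\,\Pi=L\psi-4\sigma M_1+2Zk .$$

Equations (2.4)–(2.6) become

$$\begin{aligned}
\dot X&=\partial P-\sqrt L\,\Pi/R-(2H+3H_\parallel)X+s^{-1}B\,(\Pi,M/s),\\
\dot P&=\partial X-(H_\parallel+2\sigma)P+s^{-1}B\,(\Pi,M/s),\\
\dot\Pi&=\sqrt L\,X/R+s^{-1}B\,\mathbf Y,\\
\partial_t(M/s)&=s^{-1}B\,\mathbf Y .
\end{aligned}\tag{A1}$$

Each $B$ is a matrix with entries of the form $\mathcal B+V\mathcal B$. The coefficient of $X-P$ in $D_+(X-P)$ is $-3H_\parallel$.

Define

$$\mathbf Y_n=\big(X_n,P_n,\Pi_n,\partial_t^n(M/s)\big),\quad X_n=\partial_t^nX,\quad P_n=\partial_t^nP,\quad\Pi_n=\frac RA\,\partial_t^n\frac{A\Pi}R .$$

Multiply the first two equations by $A$ and the third by $R$, and differentiate $n$ times. Then $\mathbf Y_n$ satisfies Eq. (A1) with two changes. The first three right-hand sides acquire

$$-nH_\parallel X_n,\qquad-nH_\parallel P_n,\qquad-n(H-\sigma)\Pi_n ,$$

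and all four acquire terms bounded by $c_n\sum_{i<n}s^{i-n-1}|\mathbf Y_i|$.

The terms in $1/R$ cancel in the energy identity, which gives

$$\partial_t(A|\mathbf Y_n|^2)-2\partial_r(X_nP_n)\le A\Big[\frac cs+2n(|H|+|\sigma|)\Big]|\mathbf Y_n|^2+\frac{c_nA}s\sum_{i<n}s^{2(i-n)}|\mathbf Y_i|^2 ,$$

with $c$ independent of $n$. We multiply by $\tau^{2N+2n}$ and integrate over $\mathcal I$. The flux vanishes at $r=0$ and has the favorable sign on the future spacelike boundaries.

Differentiating the weight produces a favorable term of at least $2c_\theta(N+n)\tau^{-1}A|\mathbf Y_n|^2$, where $c_\theta=1$ for $R\le-t$ and $c_\theta>0$ elsewhere. For $R\le-t$, Eq. (2.2) gives

$$\tau(|H|+|\sigma|)\le(1-y)\big(\tfrac23+\tfrac43y\big)+o(1)\le\tfrac34+o(1).$$

Elsewhere in $\mathcal I$ we have $\tau/s\to0$. So the terms proportional to $n$ are absorbed, with one choice of $\epsilon$ and $N$ for all $n$. By induction, every $\tau^{N+n-1/2}\mathbf Y_n$ lies in $L^2(A\,dr\,dt)$.

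Since $R\lesssim\tau$, the first two equations and the definition of $P$ express $\vartheta X$, $\vartheta P$ and $\vartheta\psi$ boundedly through $\mathbf Y$ and $\tau\dot{\mathbf Y}$. Radial derivatives of $M$ obey the last equation with an unchanged leading matrix. A second induction therefore bounds all derivatives $(\tau\partial_t)^i(r\partial_r)^j$ with one fixed weight. Sobolev's inequality on unit boxes gives $\psi,M=\mathcal O(r^{-1/2}\tau^{-N_1})$.

It remains to improve the power of $r$ in $\xi\le1$. Suppose $\psi,M=\mathcal O(r^j\tau^{-N_1})$, with $j<l$ half an odd integer. Equation (2.8) gives $(\vartheta+l+1)(\vartheta-l)\psi=\mathcal O(r^{j+2}\tau^{-N_2})$. We invert the first factor from $R=0$ and the second from $\xi=1$. This gives $\psi=\mathcal O(r^{\min(j+2,l)}\tau^{-N_3})$, and Eq. (2.9) gives a bound of the same form for $M$. Finitely many steps prove Eq. (3.3).

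## APPENDIX B: SPECTRUM OF THE LIMITING SYSTEM

We prove Lemma 2 and Eq. (3.8). Here $m=2l+1$.

### 1. Reduction to eigenvalues

Without $U$, the evolution from $\tau=1$ is

$$(g_1,g_2)\mapsto\big(\tau^{-1}\rho^{8/3}g_1(\sqrt\tau\xi),\ \tau^{-1/3}\rho^2g_2(\sqrt\tau\xi)\big),\qquad\rho=\frac{1+\tau\xi^2}{1+\xi^2}.$$

This semigroup is strongly continuous on $\mathcal X$. Its norm is $O(\tau^{-1/2})$ on the subspace $g(0)=0$, which has codimension two. So its essential growth bound is at most $1/2$.

The solution of Eq. (3.5) is

$$\begin{aligned}
\hat U_+&=-\tfrac83(l+2)(1+\xi^2)^{2l/3}\int_\xi^\infty\hat M_+\,x(1+x^2)^{-2-2l/3}dx,\\
\hat U_-&=-\tfrac83(l-1)\,\xi^{-m}(1+\xi^2)^{-2(l+1)/3}\int_0^\xi\hat M_-\,x^{m+1}(1+x^2)^{2(l-2)/3}dx .
\end{aligned}$$

On the unit ball of $\mathcal X$, the functions $\hat U$, $\hat U''$ and $(1+\xi)^2\hat U'$ are uniformly bounded. Hence $\hat M\mapsto\hat U$ is compact.

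We use two standard facts (Ref. [18], Secs. IV.2 and V.3). A compact perturbation of the generator does not change the essential growth bound. For any $a$ above that bound, the spectrum in $\mathrm{Re}\,\mu\ge a$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup is $O(e^{a\eta})$ on the complementary spectral subspace. It therefore suffices to find the eigenvalues with $\mathrm{Re}\,\mu>1/2$.

### 2. Recurrence relation

The eigenvalue equations for $(\hat M,\hat U)$ have a regular singular point at $\xi=0$. The exponents are $0$, $-m$, $2(1-\mu)$ and $2(\frac13-\mu)$, and all have real part less than 1. A $C^1$ solution is thus determined by its value at $\xi=0$. That value must obey $\hat U_-=0$, $(\mu-1)\hat M_1=\hat U_1$ and $(\mu-\frac13)\hat M_2=\hat U_2$, so it is unique up to scale.

We construct this solution as

$$(M_1,M_2)=r^ls^{-\mu-5/3}\sum_{n\ge0}\Big((p_n+\tfrac23)\Phi_n,\ \tfrac2Lp_nG_n\Big)y^n,\qquad p_n=n+\mu .$$

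By Eq. (2.9), the coefficients of $sU_1$ and $sU_2$ are those of $M_1$ and $M_2$ multiplied by $p_n-1$ and $p_n-\frac13$. Multiply Eq. (3.4) by $1+\frac43y$, which turns $\vartheta$ into $r\partial_r$ and $\sigma$ into $4y/3s$. After cancelling common factors we obtain

$$\begin{aligned}
(l+2n)\Phi_n-(1+\alpha_n)G_n&=2(p_{n-1}+\tfrac23)\Phi_{n-1}+\tfrac43G_{n-1},\\
(l+1+2n)G_n-L(1-d_n)\Phi_n&=2p_{n-1}G_{n-1}+\tfrac43L\Phi_{n-1},
\end{aligned}\tag{B1}$$

where

$$d_n=\frac2{p_n(3p_n-1)},\qquad\alpha_n=\frac{d_n}{1-d_n},\qquad\Phi_0=1,\qquad G_0=l(1-d_0).$$

The determinant on the left is $2n(2n+m)$. The substitution $\Phi_n=x_n+z_n$, $G_n=lx_n-(l+1)z_n$ gives

$$\begin{aligned}
(2n-h_n)x_n+\beta_nz_n&=\tfrac23(3p_{n-1}+2l+2)\,x_{n-1},\\
(2n+m+h_n)z_n-c_nx_n&=\tfrac23(3p_{n-1}-2l)\,z_{n-1},
\end{aligned}\tag{B2}$$

with

$$h_n=\frac Lm\alpha_nd_n,\qquad\beta_n=\frac{l+1}m\big(ld_n+(l+1)\alpha_n\big),\qquad c_n=\frac lm\big(l\alpha_n+(l+1)d_n\big).$$

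### 3. Continued fraction

As in Leaver's treatment of quasi-normal modes [19], the outer boundary condition selects the minimal solution of the recurrence. Its ratio $\omega_n=x_n/z_n$ is defined by

$$\omega_{n-1}=\varrho_{n-1}\,\frac{(2n-h_n)\omega_n+\beta_n}{2n+m+h_n-c_n\omega_n},\qquad\varrho_n=\frac{3p_n-2l}{3p_n+2l+2}, \tag{B3}$$

starting from $\omega_N=0$ and letting $N\to\infty$.

To see that the limit exists, let $\mathrm{Re}\,\mu\ge1/2$ and let $\bar\alpha_n$ be $\alpha_n$ evaluated at $\mathrm{Re}\,\mu$. For $n\ge1$ we have $|d_n|,|\alpha_n|\le\bar\alpha_n\le8/13$, so

$$|h_n|\le\tfrac14m\bar\alpha_n^2,\qquad|\beta_n|\le\tfrac35m\bar\alpha_n,\qquad|c_n|\le\tfrac12m\bar\alpha_n,\qquad|\varrho_{n-1}|\le1 .$$

Since $\bar\alpha_n^2<2/5$, the map (B3) sends the disc $|\omega_n|\le\bar\alpha_n$ into the disc

$$|\omega_{n-1}|\le|\varrho_{n-1}|\,\bar\alpha_n . \tag{B4}$$

Its derivative has modulus at most $\frac{2n}{2n+m}(1+O(n^{-3}))$, and the product of these numbers tends to zero. The limit is therefore uniform, holomorphic in $\mu$, and obeys Eq. (B4).

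Put $E_n=x_n-\omega_nz_n$. Equation (B2) gives

$$E_n=\tfrac23(3p_{n-1}+2l+2)\,\frac{2n+m+h_n-c_n\omega_n}{2n(2n+m)}\,E_{n-1},\qquad E_0=1-\frac{ld_0}m(1+\omega_0).$$

The factors never vanish, and $h_n,c_n,\omega_n=O(n^{-2})$.

If $E_0\ne0$, then $E_n$ is asymptotic to a nonzero multiple of $n^{\mu+2l/3-1/3}$, and Eq. (B2) gives $z_n=o(|E_n|)$. Summing the series as $y\to1$, we find that $\hat M_1$ grows as $\xi^{4l/3}$. It is then not in $\mathcal X$. So an eigenvalue must satisfy $E_0=0$, that is,

$$\mu(3\mu-1)=\frac{2l}{2l+1}\,\big[1+\omega_0(\mu)\big]. \tag{B5}$$

On the line $\mathrm{Re}\,\mu=1/2$ the real part of $\mu(3\mu-1)$ is at most $1/4$. Hence

$$\Big|\frac m{2l}\,\mu(3\mu-1)-1\Big|\ge\frac{11}{16}>\frac8{13}\ge|\omega_0| .$$

The same inequality holds on large arcs. By Rouché's theorem, Eq. (B5) has exactly one root $\mu_l$ in the half plane. It is simple, and by conjugation symmetry it is real.

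### 4. Location of the root

For real $\mu\in[2/3,1]$ we have

$$|\omega_1|\le\tfrac3{25},\qquad\tfrac m{10}\le\beta_1\le\tfrac{9m}{35},\qquad0<h_1\le\tfrac{9m}{280},\qquad0<c_1\le\tfrac{3m}{14}.$$

So $0<\omega_0/\varrho_0<3/10$, with $\varrho_0<0$. At $\mu=2/3$ the right side of Eq. (B5) exceeds $\frac{2l}m\big(1-\frac3{10}\frac{l-1}{l+2}\big)$, which is larger than the left side $2/3$. At $\mu=4/5$ the left side exceeds 1 and the right side does not. Hence $2/3<\mu_l<4/5$.

At the four points of Table II, Eq. (B4) gives $|\omega_1|\le0.012$ for $l=2$ and $|\omega_1|\le0.008$ for $l=3$. One application of Eq. (B3) then encloses the right side of Eq. (B5). The sign changes prove the stated bounds on $\mu_2$ and $\mu_3$.

**Table II.** The two sides of Eq. (B5).

| $l$ | $\mu$ | $\varrho_0$ | $h_1$ | $\beta_1$ | $c_1$ | Left | Right |
|---|---|---|---|---|---|---|---|
| 2 | 0.700 | −0.23457 | 0.13856 | 1.06868 | 0.66626 | 0.7700 | [0.7712, 0.7726] |
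| 2 | 0.701 | −0.23411 | 0.13813 | 1.06689 | 0.66522 | 0.7732 | [0.7713, 0.7727] |
| 3 | 0.711 | −0.38162 | 0.19120 | 1.38622 | 0.99187 | 0.8056 | [0.8072, 0.8084] |
| 3 | 0.712 | −0.38122 | 0.19060 | 1.38394 | 0.99031 | 0.8088 | [0.8073, 0.8086] |

### 5. The eigenfunction

At $\mu=\mu_l$ we have $x_n=\omega_nz_n$ and $z_0\ne0$. No factor $3p_n-2l$ vanishes, because $3\mu_l$ is not an integer. By Eq. (B2), $z_n$ is asymptotic to a nonzero multiple of $n^{-\gamma-3}$, where $\gamma>1$. The series for $M$ and $U$ thus converge at $y=1$. The fields $\hat M$ and $\hat U$ decay at infinity, and $\hat M$ is an eigenfunction in $\mathcal X$.

By the uniqueness at $\xi=0$, a generalized eigenfunction would equal $\partial_\mu\hat M$ plus a multiple of $\hat M$. But $\partial_\mu E_0\ne0$, so the growth argument above applies to $\partial_\mu E_n$ and shows that $\partial_\mu\hat M_1$ grows as $\xi^{4l/3}$. The eigenvalue is therefore algebraically simple, and Eq. (3.6) follows.

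Finally, $(L/2-1)\psi_*=U_2-U_1$ has coefficients asymptotic to $-(1+2/l)n^2z_n$, a nonzero multiple of $n^{-\gamma-1}$. The coefficients of $M_*$ are $O(n^{-\gamma-2})$. Now $1-y=-t/s$, and for $i>\gamma$ we have $\sum n^{i-\gamma-1}y^n\sim\Gamma(i-\gamma)(1-y)^{\gamma-i}$ as $y\to1$. Termwise differentiation, with $r^ls^{-b_*}\sim R^{-l-1}$, gives Eq. (3.8).

## APPENDIX C: RETARDED SOLUTION

We prove Lemma 3. The $l$-th multipole of the flat retarded integral is

$$\psi(t,R)=-\frac12\int_0^\infty dR_1\int_{-1}^1P_l(x)\,\frac{S(t-T,R_1)}T\,dx,\qquad T^2=R^2+R_1^2-2RR_1x . \tag{C1}$$

By Rodrigues' formula, the inner integral equals

$$\frac{(RR_1)^l}{2^l\,l!}\int_{-1}^1(1-x^2)^l\Big(-\frac1T\partial_T\Big)^l\frac{S(t-T,R_1)}T\,dx . \tag{C2}$$

Let $R_<$ and $R_>$ be the smaller and larger of $R$ and $R_1$. We use Eq. (C2) when $R_<\le R_>/2$, and $|P_l|\le1$ otherwise. This gives

$$|\psi|\lesssim\int_0^\infty\frac{R_<^l}{R_>^{l+1}}\ \sup_T\sum_{i\le l}R_>^i\,|\partial_t^iS(t-T,R_1)|\ dR_1 . \tag{C3}$$

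At a source point, the time function is comparable to $\tau+R_1\gtrsim R_>$. So the supremum is bounded by $y\mathsf w$ evaluated at time function $\tau+R_1$ and radius $R_1$. As a function of $R_1$, this is comparable to a continuous piecewise power, with exponents

$$l+2\quad(R_1\le\tau^{7/6}),\qquad\tfrac37(l-2b)\quad(\tau^{7/6}\le R_1\le\tau),\qquad\tfrac37(l-2b)+b-a\quad(R_1\ge\tau).$$

The last two exponents are less than $l$. The first two exceed $-l-1$, because $b<b_*$. Integrating the powers, with $R\lesssim\tau$, gives $|\psi|\lesssim\mathsf w$.

The fields $\partial_t|_R$ and $t\partial_t|_R+R\partial_R$ commute with the operator in Eq. (2.8). The same estimate therefore holds for all derivatives.
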